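# Effective Dynamics Beyond Blow-Up in a Model of Magnetic Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vanishing resistivity limit of Moffatt's one dimensional model of magnetic relaxation. Cobb, Sánchez-Simón del Pino and Velázquez proved that, for nowhere vanishing $H^2$ data, the magnetic field follows an effective equation on the time scale $\varepsilon^{-1}$ until that equation blows up. We prove convergence for all times and, up to a change of reference frame, for all data of finite energy. The limit passes through its singularities in a unique way and with no jump of energy. At regular times the error is $O(\sqrt\varepsilon)$ in every $C^k$ norm, and this rate is optimal. We also show that the limit field can vanish identically after a finite time.

**Key words:** Magnetic Relaxation, Singular Perturbation, Curve Shortening Flow, Flow Through Singularities.

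**MSC2020:** 35Q35 (main), 76W05, 35B25, 35B44, 53E10.

## 1. Introduction

This article concerns the limit $\varepsilon\to0^+$ of the system

$$\partial_tb+\partial_x(ub)=\varepsilon\partial_x^2b,\qquad \partial_x^2u=\partial_x\big(\tfrac12|b|^2\big),\qquad u(t,0)=0,\tag{1.1}$$

where $x\in\mathbb T=\mathbb R/\mathbb Z$ and $b(t,x)\in\mathbb R^2\simeq\mathbb C$. It is the inertia-free form of a model proposed by Moffatt [14] to examine Taylor's relaxation conjecture [19] in a tenuous viscous plasma. The condition $u(t,0)=0$ selects a reference frame. Any other choice translates the solution by a function of time.

In the slow variables $\tau=\varepsilon t$ and $U=u/\varepsilon$, the system becomes

$$b_\tau+(Ub)_x=b_{xx},\qquad U_x=\frac{|b|^2-E}{2\varepsilon},\qquad E=\int_{\mathbb T}|b|^2,\qquad U(\tau,0)=0.\tag{1.2}$$

We write $b_\varepsilon(\tau,x)$ for its solution with datum $b_0$. Cobb, Sánchez-Simón del Pino and Velázquez [6] derived the effective system

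$$b_\tau+(Ub)_x=b_{xx},\qquad |b|=R(\tau),\qquad R^2U_x=\int_{\mathbb T}|b_x|^2-|b_x|^2,\qquad U(\tau,0)=0.\tag{1.3}$$

Their main result [6, Theorem 4.1] assumes that $b_0\in H^2$ vanishes nowhere. It states that $b_\varepsilon$ converges in $C^1_{loc}((0,T^\star)\times\mathbb T)$ to a solution of (1.3), where $T^\star$ is the lifespan of that solution. They also show that $T^\star$ can be finite. They leave open whether $R$ vanishes at $T^\star$, and which model describes $b_\varepsilon$ afterwards. We answer both questions, remove the assumptions on $b_0$, and find the rate of convergence. We know of no earlier convergence result for (1.2) beyond $T^\star$.

### 1.1. The Vector Potential as a Moving Curve

The flux $m=\int_{\mathbb T}b$ is conserved. For both (1.2) and (1.3), define the potential $A$ by

$$A_x=b,\qquad A_\tau+UA_x=A_{xx}.$$

For (1.2) it starts from $A_0(x)=\int_0^xb_0$. By a *curve* we mean a map $X$ on $\mathbb R$ with $X(x+1)=X(x)+m$. A plane curve is thus a closed curve in $\Sigma=\mathbb R^2/\mathbb Zm$, which is a plane or a cylinder.

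The curve $A(\tau)$ has normal velocity $|b|^2\vec\kappa$, where $\vec\kappa$ is its curvature vector. In the *geometric time*

$$s=\int_0^\tau E(\tau')\,d\tau',$$

system (1.3) is therefore the curve shortening flow, parametrized at constant speed, and $R$ is the length. The resistive diffusion of such force-free fields was studied by Low [13], and its relation to curve shortening is explained by Bakas and Sourdis [5, Appendix C].

We write $\Gamma_\varepsilon(s)$ and $\Gamma(s)$ for the potentials of (1.2) and (1.3), each as a function of its own geometric time. If the total geometric time is finite, then $m=0$, and we extend the family by a constant curve. We compare curves with the pseudo-distance

$$\operatorname{Area}(X,Y)=\inf_H\int_0^1\!\!\int_0^1|H_\lambda\wedge H_x|\,dx\,d\lambda,$$

where $H$ ranges over piecewise smooth homotopies from $X$ to $Y$. It is invariant under orientation preserving reparametrization. If $L$ denotes the length of one period, linear interpolation gives $\operatorname{Area}(X,Y)\le\max(L(X),L(Y))\|X-Y\|_\infty$. So it extends by continuity to rectifiable curves.

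### 1.2. Main Ideas and Statement of the Results

**Comparison with ramps.** Altschuler and Grayson [2] continue the curve shortening flow through singularities by lifting it to space curves, called ramps, which remain smooth. The area between two ramps does not increase; see also [10, 18, 20]. We use this as a stability estimate for approximate solutions. We add a stability estimate for the length, which is needed to return from $s$ to $\tau$.

**Current sheets.** Where $b_\varepsilon$ is small, the curve $\Gamma_\varepsilon$ may fail to be immersed, and we have no bound on its curvature. There we add a spiral of radius $\sqrt\varepsilon$ in two auxiliary dimensions, in the manner of Nash [15]. The new curve solves the flow up to an error controlled by the dissipated energy. This gives an estimate that involves only $\|b_0\|_{L^2}$.

**Statement of the results.** The effective model is the following.

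**Definition 1.1.** A *global solution* of (1.3) is a bounded continuous map $b:(0,\infty)\to L^2(\mathbb T)$ with the following property. There is a set of times, finite in $[\tau_0,\infty)$ for each $\tau_0>0$, such that on each complementary interval $b$ is either zero or a smooth solution with $R>0$. A time is *regular* if $b$ is a smooth solution with $R>0$ near it. We say that $b$ *issues from* $b_0$ if it has a continuous potential with $\operatorname{Area}(A(\tau),A_0)\to0$ as $\tau\to0$.

**Theorem 1.2.** *The following holds for the limit system.*

1. *A global solution issues from every $b_0\in L^2(\mathbb T)$, and it is unique up to time-dependent translations in $x$.*
2. *Two global solutions that agree at one time agree at all later times.*
3. *There is a nowhere vanishing trigonometric polynomial $b_0$ for which $T^\star<\infty$ and $R(T^\star)=0$.*

Blow-up with $R(T^\star)>0$ also occurs. Indeed $R\ge|m|$, while a smooth solution of winding number $N$ satisfies $R'\le-4\pi^2N^2R$. It suffices to take $m\ne0$ and $N\neq0$.

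Our main result is the following.

**Theorem 1.3.** *Let $b_0\in L^2(\mathbb T)$, and let $b$ be a global solution issued from $b_0$.*

1. *For every $\tau_0>0$,*
$$\lim_{\varepsilon\to0}\ \sup_{\tau\ge\tau_0}\ \inf_{g\in\mathbb T}\|b_\varepsilon(\tau,\cdot+g)-b(\tau)\|_{L^2}=0.$$
2. *There is an absolute constant $C_0$ such that, for all $\varepsilon>0$,*
$$\sup_{s>0}\operatorname{Area}(\Gamma_\varepsilon(s),\Gamma(s))\le C_0\|b_0\|_{L^2}\sqrt\varepsilon.$$
3. *For every $k$ and every compact set $J$ of regular times, there is $C$ such that, for small $\varepsilon$,*
$$\sup_{\tau\in J}\ \inf_{g\in\mathbb T}\|b_\varepsilon(\tau,\cdot+g)-b(\tau)\|_{C^k}\le C\sqrt\varepsilon.$$
4. *Suppose that $b_0\in H^2$ vanishes nowhere. Then $b$ can be chosen to extend the solution of [6]. With no translation, $b_\varepsilon\to b$ in $L^\infty(\tau_0,\infty;L^2)$ for every $\tau_0>0$, and in $C^1$ in $(\tau,x)$ near every regular time.*
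5. *The rate in (3) is optimal. There are $b_0\in C^\infty$ and a regular time $\tau$ such that $\inf_g\|b_\varepsilon(\tau,\cdot+g)-b(\tau)\|_{L^2}\ge c\sqrt\varepsilon$ for some $c>0$ and all small $\varepsilon$.*

### 1.3. Organization of the Paper and Notation

Section 2 contains the uniform estimates, and Section 3 the stability theory. We construct the limit in Section 4 and study its singular times in Section 5. Section 6 proves Theorem 1.2(1)–(2) and Theorem 1.3(1)–(4). The two examples are in Section 7.

We write $\|\cdot\|$ for the $L^2$ norm in space and $\sigma$ for arclength. A *flow* is a smooth curve shortening flow of immersed curves. A closed curve is *primitive* if it is not a multiple cover. A *crossing* is an unordered pair of distinct parameters in $\mathbb T$ with the same image in $\Sigma$. We use the following known facts.

- **(F1)** [1, 8] A flow exists and is unique for as long as its curvature is bounded. It depends smoothly on the initial curve and is analytic at positive times. Its total curvature $\int|\vec\kappa|\,d\sigma$ does not increase.
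- **(F2)** [3] For a primitive flow in $\Sigma$, the number of crossings is finite at positive times and non-increasing. Tangencies occur only at isolated times. If the maximal time $T$ is finite, every branch extends smoothly to time $T$ away from finitely many points of $\Sigma$.
- **(F3)** [4, Theorem 3.1 and Proposition 2.6] Let $y_1,y_2$ be smooth solutions of $y_s=y_{zz}/(1+y_z^2)$ on $[s_0,T]\times I$, with $I$ an open interval. Suppose that for $s<T$ the zeros of $y_1-y_2$ are simple and bounded in number. Then $y_1(T,\cdot)\not\equiv y_2(T,\cdot)$.

## 2. Estimates Uniform in the Resistivity

The map $b\mapsto Ub$ is locally Lipschitz on $L^2$. Duhamel's formula therefore gives a unique local solution of (1.2), continuous in $L^2$ and smooth for $\tau>0$. It is global by the energy identity below. Set

$$p=|b|^2,\qquad q=U_x,\qquad D=\|b_x\|^2+\varepsilon\|q\|^2,\qquad \mathcal L=\partial_\tau+U\partial_x-\partial_x^2.$$

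From $\mathcal Lb=-qb$ and $p=E+2\varepsilon q$ we obtain $E'=-2D$ and

$$\begin{gathered}\mathcal Lp=-2qp-2|b_x|^2,\qquad \mathcal L|b_x|^2=-4q|b_x|^2-2\varepsilon q_x^2-2|b_{xx}|^2,\\ \varepsilon\mathcal Lq+pq=D-|b_x|^2.\end{gathered}\tag{2.1}$$

Integrate the second identity, and add the third tested against $2q$. Since $2p-\varepsilon q\ge E/2$, this gives

$$D'+2\|b_{xx}\|^2+\tfrac12E\|q\|^2\le-5\int_{\mathbb T} q|b_x|^2.\tag{2.2}$$

Using $\int|b_x|^4\le C\|b_x\|^3\|b_{xx}\|$ and Young's inequality, we deduce

$$D'\le CD^3/E^2.\tag{2.3}$$

The functions $p$ and $q$ attain their maxima together, and $q$ has mean zero. Hence, for almost every $\tau$,

$$\|U\|_\infty\le\max q\le-\frac{d}{d\tau}\log\|b\|_\infty.\tag{2.4}$$

Duhamel's formula for $A_\tau-A_{xx}=-Ub$ then yields, for $\tau_1<\tau_2$,

$$\|A(\tau_2)-A(\tau_1)\|_\infty\le\big(1+2\sqrt{\tau_2-\tau_1}\big)\|b(\tau_1)\|_\infty-\|b(\tau_2)\|_\infty.\tag{2.5}$$

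Formulas (2.1)–(2.5) also hold, with $\varepsilon=0$, for smooth solutions of (1.3).

**Lemma 2.1.** *Let $E(\tau_0)\le a$ and $h=\varepsilon/a$. Then $p\le2a$ for $\tau\ge\tau_0+h$. If $p\le2a$ at a time $\tau_1\ge\tau_0$, then $|b_x|^2\le4a/\min(\tau-\tau_1,h)$ for $\tau>\tau_1$.*

*Proof.* The function $P=\max p$ satisfies $\varepsilon P'\le-P(P-E)\le-(P-a)_+^2$. So it is non-increasing, and $P\le a+\varepsilon/(\tau-\tau_0)$.

Next, $-4q\le2/h$ and $-2qp\le a/(4h)$. Fix $\tau'\ge\tau_1$. For $0\le\tau-\tau'\le h$, (2.1) gives

$$\mathcal L\big((\tau-\tau')|b_x|^2+\tfrac32p\big)\le\frac{3a}{8h}.$$

The maximum principle gives $(\tau-\tau')|b_x|^2\le4a$. ∎

**Lemma 2.2.** *Consider a sequence of solutions of (1.2) with $\varepsilon\to0$, or of smooth solutions of (1.3). Assume that $E$, $1/E$ and $D$ are uniformly bounded on $[\tau_1,\tau_2]$. Then, locally uniformly on $(\tau_1,\tau_2]$ and in every $C^k(\mathbb T)$, the functions $b,b_\tau,q$ are bounded and*

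$$p-E=O(\varepsilon),\qquad Eq=\|b_x\|^2-|b_x|^2+O(\varepsilon).$$

*Proof.* At each step we may discard a short initial interval of time. The field $b$ is bounded in $H^1$, and $\|p-E\|\le2\sqrt{\varepsilon D}$.

By (2.1), $M=\max q$ satisfies $\varepsilon M'+EM\le D$. Since $\varepsilon M$ is initially bounded, $M$ becomes bounded. Thus $U$ is bounded in $L^\infty$, and $(Ub)_x$ in $L^1\subset H^{-5/8}$. By the smoothing of the heat equation, $b$ is bounded in $H^{5/4}\subset W^{1,4}$.

We continue by induction on $r=0,\frac34,\frac32,\dots$. Suppose that $b$ is bounded in $H^{r+1}\cap W^{1,4}$ and $U$ in $H^r\cap L^\infty$. Write

$$\varepsilon(q_\tau-q_{xx})+Eq=\big(D-|b_x|^2-Ub\cdot b_x\big)-(p-E)q.$$

The first term on the right is bounded in $H^r$. By interpolation $p-E\to0$ in $H^r\cap L^\infty$, so the second is $o(1)\|q\|_{H^r}$. Hence

$$\varepsilon\frac d{d\tau}\|q\|_{H^r}+\frac E2\|q\|_{H^r}\le C,$$

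and $q$ becomes bounded in $H^r$. Then $(Ub)_x$ is bounded in $H^r$, and $b$ in $H^{r+7/4}$. This closes the induction.

It follows that $b_\tau$ is bounded and that $p-E=2\varepsilon q=O(\varepsilon)$. Finally, $Q=q-(\|b_x\|^2-|b_x|^2)/E$ satisfies $\varepsilon Q_\tau+EQ=O(\varepsilon)$, so $Q=O(\varepsilon)$. ∎

## 3. Stability of the Curve Shortening Flow

### 3.1. Ramps and Approximate Solutions

We now allow curves in $\mathbb R^4\supset\mathbb R^2$. For $\delta>0$, the *ramp* of $X$ is the immersed curve $\widehat X(x)=(X(x),\delta x)$. Let $L_\delta(X)$ be its length. A flow starting from a ramp exists for all time and remains a graph over the last axis ([2]; see [18, §2.3] for arbitrary dimension). This defines a semigroup $\Phi^\delta_s$ on smooth curves.

Fix $\Lambda\in(0,\infty]$. For $\delta\ge0$, let $d_\delta(X,Y)$ be the infimum of the area of $\widehat H$, taken over homotopies $H$ through curves with $L_\delta<\Lambda$. Then

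$$\operatorname{Area}\le d_0\le d_\delta,\qquad \lim_{\delta\to0}d_\delta(X,Y)=d_0(X,Y).$$

Like $\operatorname{Area}$, the distance $d_0$ extends to rectifiable curves of length less than $\Lambda$.

**Lemma 3.1.** *Let $X$ be the potential of a solution of (1.2), or a flow in any dimension, parametrized at constant speed and by the time $\tau$. Put $E=\|X_x\|^2$. The area swept from time $\tau_1$ during a geometric time $\Delta s$ is at most $\min\{\sqrt{E(\tau_1)\Delta s},\,E(\tau_1)\}$.*

*Proof.* In both cases $X_\tau-X_{xx}$ is parallel to $X_x$, and $E'\le-2\|X_{xx}\|^2$. The area is at most $\int\sqrt E\,\|X_{xx}\|\,d\tau$, so the first bound follows from the Cauchy–Schwarz inequality.

By Poincaré's inequality, $E-|\int X_x|^2$ decays at least like $e^{-8\pi^2(\tau-\tau_1)}$. Thus

$$\int_{\tau_1+j}^{\tau_1+j+1}\|X_{xx}\|\,d\tau\le e^{-4\pi^2j}\sqrt{E(\tau_1)/2}.$$

Summing over $j\ge0$ gives the second bound. ∎

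A *trajectory* is a piecewise smooth family of curves $X(s)$, $s_0\le s\le s_1$, with $L_\delta<\Lambda$. It may have finitely many jumps, including at the endpoints. Its *cost* is

$$\mathcal C=\int_{s_0}^{s_1}\!\!\int\big|(\partial_s\widehat X)^\perp-\vec\kappa\big|\,d\sigma\,ds+\sum_{\text{jumps}}d_\delta(X^-,X^+),$$

where the geometric quantities refer to $\widehat X$. For a smooth family of immersed curves, the integral converges as $\delta\to0$ to the same expression for $X$. In particular, the cost of a flow tends to zero.

**Proposition 3.2.** *Let $X$ be a trajectory and $Y(s)=\Phi^\delta_{s-s_0}X(s_0)$. Then*

$$d_\delta(X(s_1),Y(s_1))\le\mathcal C,\qquad \int_{s_0}^{s_1}\big|L_\delta(X)^2-L_\delta(Y)^2\big|\,ds\le C\Lambda\big(\Lambda+\sqrt{s_1-s_0}\big)\,\mathcal C.$$

*Proof.* **STEP 1: Variation of the Curve.** Consider a smooth family of ramp flows, indexed by $\lambda$, and let $V=(\partial_\lambda\widehat X)^\perp$. Along normal trajectories, with $\nabla$ the normal connection,

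$$\nabla_sV=\nabla_\sigma^2V+(V\cdot\vec\kappa)\vec\kappa,\qquad \partial_s\,d\sigma=-|\vec\kappa|^2d\sigma.$$

By Kato's inequality, $|V|\le w$, where $w_s=w_{\sigma\sigma}+|\vec\kappa|^2w$ and $w(0)=|V(0)|$. The mass $\mu=\int w\,d\sigma$ is constant, so

$$\int|V(s)|\,d\sigma\le\mu=\int|V(0)|\,d\sigma.\tag{3.1}$$

**STEP 2: Variation of the Length.** Let $R(s)$ be the length. We claim that

$$\int_0^S|\partial_\lambda R^2|\,ds\le C\Lambda(\Lambda+\sqrt S)\mu.\tag{3.2}$$

We may assume $\mu=1$. Use the constant speed parameter $x=\sigma/R$, measured from a normal trajectory, and the time $d\tau=ds/R^2$. Normal trajectories then have a velocity $U$ with $|U|\le-R_\tau/R$. The probability density $\rho=Rw$ solves $\rho_\tau+(U\rho)_x=\rho_{xx}$.

Let $\zeta_x=\rho-1$ with $\int\zeta=0$. Then $|\zeta|\le1$, and

$$\frac12\frac d{d\tau}\|\zeta\|^2+\|\zeta_x\|^2=-\int U\rho\zeta\le-\frac{R_\tau}R.$$

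Multiplying by the non-increasing function $R$ gives $\int R\|\zeta_x\|^2d\tau\le\frac32\Lambda$. Therefore

$$\int_0^SR^2\!\int w^2\,d\sigma\,ds=\int_0^SR\,ds+\int R^3\|\zeta_x\|^2d\tau\le\Lambda S+\tfrac32\Lambda^3.$$

Also $|\partial_\lambda R|\le\int|\vec\kappa|w\,d\sigma$ and $\iint|\vec\kappa|^2d\sigma\,ds\le\Lambda$. The Cauchy–Schwarz inequality gives (3.2).

**STEP 3: Duhamel's Principle.** The path $r\mapsto\Phi^\delta_{s-r}X(r)$ joins $Y(s)$ to $X(s)$. Its normal derivative is a variation as in Step 1, with value $(\partial_r\widehat X)^\perp-\vec\kappa$ at time $r$. Fill each jump with an almost minimizing homotopy, transported by $\Phi^\delta$. Integrating (3.1) along this path gives the first assertion. Integrating (3.2) and using Fubini's theorem gives the second. ∎

### 3.2. Rigidity of the Area Distance

For a Lipschitz vector field $\omega$ on $\Sigma$, Stokes' theorem gives

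$$\Big|\oint_X\omega-\oint_Y\omega\Big|\le\|\operatorname{curl}\omega\|_\infty\operatorname{Area}(X,Y).\tag{3.3}$$

**Lemma 3.3.** *Let $X$ be an analytic immersed plane curve with constant speed and unit normal $\nu$.*

1. *If $Y$ is another such curve and $\operatorname{Area}(X,Y)=0$, then $Y=X(\cdot+g)$ for some $g$. Moreover, $X$ is at positive distance from every constant curve.*
2. *Suppose that the primitive curve underlying $X$ has only transversal crossings. Then $\|f\|_{L^1}\le C\operatorname{Area}(X,X+f\nu)$ whenever $\|f\|_{C^1}$ is small.*

*Proof.* The curve $X$ is a multiple cover of a primitive curve with finitely many crossings. So the current $\omega\mapsto\oint_X\omega$ is nonzero, and it determines the multiplicity and an oriented arc of $X$. By analytic continuation it determines $X$ up to a shift. With (3.3), this proves (1).

For (2), let $\vartheta$ be the signed multiplicity of the map $(x,t)\mapsto X(x)+t\nu(x)$, with $t$ between $0$ and $f(x)$. Every test function on $\Sigma$ is a curl, so (3.3) gives $\int_\Sigma|\vartheta|\le\operatorname{Area}(X,X+f\nu)$.

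Unless $x$ lies within $C\|f\|_\infty$ of a crossing of the primitive curve, all preimages of the point $X(x)+t\nu(x)$ have the same $t$. They then count with the same sign. Hence

$$\|f\|_{L^1}\le C\int_\Sigma|\vartheta|+C\|f\|_\infty^2.$$

The last term is at most $C\|f\|_{C^1}\|f\|_{L^1}$ and can be absorbed. ∎

## 4. Convergence in Geometric Time

The change $(b,\varepsilon)\mapsto(cb,c^2\varepsilon)$ preserves (1.2). In Sections 4–6 we may therefore assume $\|b_0\|=1$. We take for $\Lambda$ a large absolute constant. Let $\mathcal E_\varepsilon(s)$ be the energy $E$ at geometric time $s$, extended by zero when $\Gamma_\varepsilon$ is constant.

### 4.1. The Main Estimate

**Proposition 4.1.** *Let $F$ be a smooth plane curve with $L(F)\le1$ and $d_0(F,A_0)\le\sqrt\varepsilon$. For every $S>0$, with an absolute constant $C$,*

$$\limsup_{\delta\to0}d_\delta\big(\Gamma_\varepsilon(S),\Phi^\delta_SF\big)\le C\sqrt\varepsilon,$$

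$$\limsup_{\delta\to0}\int_0^S\big|\mathcal E_\varepsilon(s)-L_\delta(\Phi^\delta_sF)^2\big|\,ds\le C(1+S)\sqrt\varepsilon.$$

*Proof.* By Proposition 3.2, it suffices to construct a trajectory $X$ from $F$ to $\Gamma_\varepsilon(S)$ such that, for small $\delta$,

$$\mathcal C\le C\sqrt\varepsilon,\qquad\int_0^S|L_\delta(X)^2-\mathcal E_\varepsilon|\,ds\le C(1+S)\sqrt\varepsilon.\tag{4.1}$$

Let $\tau_k$ be the first time at which $E=a_k:=2^{-k}$, or $\infty$ if there is none. Put $h_k=\varepsilon/a_k$, and let $K$ be the first index with $h_K>1$. All intervals below are cut off at geometric time $S$. Only finitely many of them occur.

**STEP 1: Transition Periods.** These are the intervals $[\tau_k,\min(\tau_k+2h_k,\tau_{k+1})]$ for $k<K$, together with the whole period after $\tau_K$. On each of them we follow $\Phi^\delta$ from $A(\tau_k)$, or from $F$ if $k=0$, and jump back to $\Gamma_\varepsilon$ at the end.

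For $k<K$ the geometric duration is at most $2\varepsilon$, and for $k=K$ we have $a_K\le\varepsilon$. By Lemma 3.1, the jump costs at most $C\sqrt{\varepsilon a_k}$ in both cases. On these periods $|L_\delta(X)^2-\mathcal E_\varepsilon|\le Ca_k$. Summing over $k$, their contributions satisfy (4.1).

**STEP 2: Rescaling.** Consider the rest of $[\tau_k,\tau_{k+1}]$, with $k<K$. Use the variables

$$t=(\tau-\tau_k)/h_k,\qquad y=x/\sqrt{h_k},\qquad A/\sqrt\varepsilon,$$

and keep the names of the unknowns. We obtain (1.2) with $\varepsilon=1$ on a circle of length $\ell=h_k^{-1/2}\ge1$. Now $E$ is the mean of $p$, and $\frac12\le E\le1$. Areas and costs have been divided by $\varepsilon$.

For $t\ge2$, Lemma 2.1 bounds $b$ and $b_y$, hence also $U_y$ and $U_{yy}$, by absolute constants. Let $\mathcal D=\int_0^\ell(|b_y|^2+q^2)\,dy$. The energy identity gives $\int\mathcal D\,dt\le\ell/4$. Since $q\ge-\frac12$, (2.2) gives $\mathcal D'+2\|b_{yy}\|^2\le\frac52\mathcal D$. Thus, for integers $j\ge2$,

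$$\sup_{[j,j+1]}\mathcal D+\int_j^{j+1}\|b_{yy}\|^2dt\le C\int_{j-1}^j\mathcal D\,dt.\tag{4.2}$$

The last such interval is truncated at the end of the stage.

**STEP 3: Adding a Spiral.** On $[j,j+1]$, define a phase by

$$\varphi_t+U\varphi_y=0,\qquad\varphi(j,y)=2\pi\lceil\ell\rceil y/\ell.$$

Then $C^{-1}\le\varphi_y\le C$ and $|\varphi_{yy}|\le C$. Fix a smooth cutoff $\chi$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Set

$$X=\big(A,\ \chi(p)e^{i\varphi}\big)\in\mathbb R^4.$$

Since $|X_y|^2=p+(\chi(p)_y)^2+\chi(p)^2\varphi_y^2$, we have $C^{-1}\le|X_y|\le C$. So $X$ is immersed, and we may compute its cost at $\delta=0$. As $ds=E\,dt$, the integrand with respect to $dy\,dt$ is $|X_t^\perp-E\vec\kappa||X_y|$.

Let $B=\{p\le\frac14\}$. On $B$ we have $|q|\ge\frac18$, so $|B|\le64\mathcal D$ at each time.

- Outside $B$ we have $X=(A,0)$, $X_t^\perp=b_y^\perp$ and $\vec\kappa=b_y^\perp/p$. The integrand equals $2|q||b_y^\perp|/\sqrt p$, which is at most $4|q||b_y|$.
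- On $B$, (2.1) gives $|X_t+UX_y|+|X_{yy}|\le C(1+|b_{yy}|)$. The integrand satisfies the same bound.

Consequently,

$$\int_0^\ell|X_t^\perp-E\vec\kappa||X_y|\,dy\le C\big(\mathcal D+\|b_{yy}\|^2\big).$$

At both ends of the interval we jump between $X$ and $A$ through the homotopy $(A,\lambda\chi(p)e^{i\varphi})$. Its area is at most $C|B|\le C\mathcal D$. All these curves have length at most $C\ell$, or $C\sqrt{a_k}$ in the original units. This fixes $\Lambda$.

**STEP 4: Summation.** By (4.2), the total cost over $j$ is at most $C\ell$. In the original units this is $C\varepsilon\ell=C\sqrt{\varepsilon a_k}$, whose sum over $k$ is at most $C\sqrt\varepsilon$.

In the rescaled variables, $\big||X_y|-\sqrt E\big|\le C|p-E|$ everywhere. In the original variables this gives

$$|L(X)^2-E|\le C\|p-E\|\le C\sqrt{\varepsilon D}.$$

Since $\int D\,ds\le\frac12$, the integral of this quantity over $[0,S]$ is at most $C\sqrt{\varepsilon S}$. This proves (4.1). ∎

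### 4.2. Construction of the Limit

Apply Proposition 4.1 to $\varepsilon$ and $\varepsilon'$, with the same mollification $F$ of $A_0$. We find that $\mathcal E_\varepsilon$ converges in $L^1_{loc}$ to a non-increasing function $\mathcal E$, and that

$$d_0(\Gamma_\varepsilon(s),\Gamma_{\varepsilon'}(s))\le C(\sqrt\varepsilon+\sqrt{\varepsilon'}),\qquad\int_0^S|\mathcal E_\varepsilon-\mathcal E|\,ds\le C(1+S)\sqrt\varepsilon.\tag{4.3}$$

Let $s_\infty=\inf\{s>0:\mathcal E(s)=0\}\in[0,\infty]$. The slow times $\tau_\varepsilon(s)=\int_0^s1/\mathcal E_\varepsilon$ and $\tau(s)=\int_0^s1/\mathcal E$ satisfy

$$\tau_\varepsilon(s)-\tau(s)=O(\sqrt\varepsilon)\quad\text{locally uniformly on }[0,s_\infty).\tag{4.4}$$

Let $\mathcal R$ be the open set of $s\in(0,s_\infty)$ near which $\mathcal E$ is Lipschitz. The next argument follows Leray [12].

**Lemma 4.2.** *The set $\mathcal R$ has full measure in $(0,s_\infty)$. On each compact subset of $\mathcal R$, the dissipation $D$ is bounded uniformly for small $\varepsilon$.*

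*Proof.* Let $s_0<s_\infty$ be a point of $\mathcal R$ or a point of differentiability of $\mathcal E$. There is $K$ such that $\mathcal E(s_0-3h)-\mathcal E(s_0+3h)\le Kh$ for all small $h$. Fix such an $h$. For small $\varepsilon$, the function $\mathcal E_\varepsilon$ drops by at most $2Kh$ on $[s_0-2h,s_0+2h]$. It has a positive lower bound there that does not depend on $h$.

Since $\mathcal E_\varepsilon'=-2D/E\le-2D$, we have $D\le K$ at some point of $[s_0-2h,s_0-h]$. If $h$ was chosen small enough, (2.3) gives $D\le2K$ on $[s_0-h,s_0+h]$. In particular $s_0\in\mathcal R$. ∎

The components of $A$ orthogonal to $m$ are periodic and obey the maximum principle. So the curves remain in a compact part of $\Sigma$. By Lemmas 2.2 and 4.2, every sequence $\varepsilon\to0$ has a subsequence along which $b_\varepsilon$ converges, locally on $\tau(\mathcal R)$, to a smooth solution of (1.3). The convergence holds for the potential, for all $x$-derivatives, and for the first $\tau$-derivative.

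Call the limiting flow $\Gamma(s)$, $s\in\mathcal R$. It satisfies $L(\Gamma)^2=\mathcal E$. By (4.3) and Lemma 3.3(1), each $\Gamma(s)$ is independent of the subsequence, up to a shift of the parameter.

We also obtain a comparison principle. Let $Y$ be a flow on $[s_1,s_2]$ of length less than $\Lambda$, with $s_1\in\mathcal R$. Then

$$\sup_{\mathcal R\cap[s_1,s_2]}d_0(Y,\Gamma)+\int_{s_1}^{s_2}|L(Y)^2-\mathcal E|\,ds\le C(1+s_2)\,d_0(Y(s_1),\Gamma(s_1)).\tag{4.5}$$

To see this, apply Proposition 3.2 to the trajectory that jumps from $\Phi^\delta_{s_1}F$ to $Y(s_1)$ and then follows $Y$. Combine the result with Proposition 4.1, and let $\delta\to0$ and then $\varepsilon\to0$.

## 5. Structure of the Singular Times

Continuations of the curve shortening flow with finitely many singular times go back to [2, 3, 16]. That the curve does not collapse onto a doubly traced arc at a singular time is due to Angenent, Sesum and Sun [4]. Here we derive the corresponding properties for our limit, including the case $m\neq0$.

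**Proposition 5.1.** *The function $\mathcal E$ is continuous on $(0,\infty)$, and $[s_0,s_\infty)\setminus\mathcal R$ is finite for every $s_0>0$. At each point of this finite set, $\Gamma_x$ has a strong left limit in $L^2$.*

We need a local form of Huisken's distance comparison argument.

**Lemma 5.2.** *Let $Y$ be a plane flow on a bounded interval $[s_1,s_2)$, parametrized at constant speed. Suppose that $Y(s_1)$ is injective on intervals of length $r$, and that $|Y(s,x+r)-Y(s,x)|\ge c>0$ for all $s,x$. Then $Y$ extends smoothly past $s_2$.*

*Proof.* The ratio of chord to arc has nonnegative time derivative at an interior local minimum [11]. Hence it has a uniform positive lower bound on the pairs with $0<y-x\le r$.

Suppose that the curvature is unbounded, and rescale at points of maximal curvature. We obtain a complete, nonflat ancient flow of bounded curvature, which satisfies the chord-arc bound for all pairs. This limit is convex, by the monotonicity of the total curvature [1]. A convex chord-arc curve turns by less than $\pi$, so the limit is an ancient entire graph of bounded slope. By the interior estimates of [7] it is flat, a contradiction. ∎

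*Proof of Proposition 5.1.* Let $T<\infty$ be the right endpoint of a component of $\mathcal R$, and let $R_T=\lim_{s\uparrow T}L(\Gamma(s))$. If $R_T=0$, then $T=s_\infty$ and $\mathcal E$ is continuous at $T$.

Assume $R_T>0$. We take $\Gamma$ to be primitive; for a multiple cover, all constructions are made on the underlying primitive curve. By (F2), for $s$ close to $T$ there are exactly $n$ crossings, all transversal. We show that $\mathcal E$ is continuous at $T$, and that $T$ is the left endpoint of a component of $\mathcal R$ with at most $n-1$ crossings. The proposition then follows by induction.

**STEP 1: The Limit Curve.** By (2.5), $\Gamma(s)$ converges uniformly to a curve $\Gamma(T)$. By (F1), $\Gamma_x$ is bounded in $BV$, so it converges in $L^2$. Thus $\Gamma(T)$ has speed $R_T$ and nonzero one-sided tangents everywhere. In particular, it passes through any given point finitely often. So only finitely many crossings lie at the exceptional points of (F2).

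Near any other crossing, the two branches are smooth graphs over a common line up to time $T$. Their difference $f$ solves a linear parabolic equation. By (F3), $f(T,\cdot)$ vanishes on no interval. The crossing therefore lies in arbitrarily short intervals at whose endpoints $f\ne0$ for all $s$ near $T$. By the maximum principle, $f(s,\cdot)$ has a zero in such an interval for all these $s$.

There are thus at most $n$ crossings of this second kind, and $\Gamma(T)$ has finitely many crossings.

**STEP 2: Continuity of the Energy.** By Step 1, $R_T$ is the supremum of $\oint_{\Gamma(T)}\omega$ over smooth compactly supported $\omega$ with $|\omega|\le1$. Hence, by (3.3),

$$\liminf L(X)\ge R_T\quad\text{as }d_0(X,\Gamma(T))\to0.\tag{5.1}$$

Lemma 3.1 gives $\limsup_{\varepsilon\to0} d_0(\Gamma_\varepsilon(T+\eta),\Gamma(T))\le\sqrt\eta$. Since $\mathcal E_\varepsilon\ge L(\Gamma_\varepsilon)^2$, it follows that $\mathcal E(T^+)=R_T^2$.

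**STEP 3: Erasing the Short Loops.** Choose $r>0$ such that $\Gamma(T)$ is injective on closed intervals of length $3r$, and let $s_j\uparrow T$. Any crossing of $\Gamma(s_j)$ at parameter distance at most $3r$ bounds a loop of length $o(1)$. We call such loops short.

If there is no short loop, put $Y_j(s_j)=\Gamma(s_j)$. Otherwise, perturb the curve slightly so that its crossings have distinct images. Then erase short loops one at a time until none is left, and round the corners. This creates no crossing. Let $Y_j(s_j)$ be the resulting curve at constant speed. It has at most $n-1$ crossings.

In both cases $Y_j(s_j)$ is injective on intervals of length $r$. It converges uniformly to $\Gamma(T)$, and its length tends to $R_T$.

Let $Y_j(s)$ be its flow. Take $\eta$ small and then $j$ large. By Lemma 3.1 and (5.1), the length of $Y_j$ stays arbitrarily close to $R_T$ for as long as $Y_j$ exists and $s\le T+\eta$. By (2.5), $Y_j$ then stays uniformly close to $\Gamma(T)$. Its chords at parameter distance $r$ are therefore bounded below. By Lemma 5.2, $Y_j$ is smooth up to $T+\eta$.

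If $Y_j(s_j)=\Gamma(s_j)$ for some large $j$, then (4.5) gives $T\in\mathcal R$, which is false. So short loops exist for all large $j$.

**STEP 4: Conclusion.** By (4.5), $L(Y_j)^2\to\mathcal E$ in $L^1(T,T+\eta)$. The proof of Lemma 4.2 therefore applies to $Y_j$. By Lemmas 2.2 and 3.3(1), and (4.5) again, $Y_j(s)\to\Gamma(s)$ smoothly, up to shifts, for $s\in\mathcal R\cap(T,T+\eta)$.

These curves $\Gamma(s)$ inherit the chord bound. For small $\eta$ they are primitive, since otherwise $\Gamma(T)$ would be invariant under a shift in $[\frac13,\frac12]$.

Transversal crossings persist under $C^1$ approximation. So, at a time without tangencies, $\Gamma(s)$ has at most $n-1$ crossings and is injective on intervals of length $r$. By Lemma 5.2 and (4.5), the component of $\mathcal R$ containing $s$ cannot end before $T+\eta$. Since $\mathcal R$ is dense, $(T,T+\eta)\subset\mathcal R$. ∎

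## 6. Global Convergence and Uniqueness

We now prove Theorem 1.2(1)–(2) and Theorem 1.3(1)–(4).

**STEP 1: Convergence Along Subsequences.** Take a subsequence as in Section 4.2, with limit $b$ on $\tau(\mathcal R)$. Define $b$ at the singular times by its left limits, and set $b=0$ for $\tau\ge\tau(s_\infty)$. By Proposition 5.1, (4.4) and monotonicity, $\|b_\varepsilon(\tau)\|$ converges locally uniformly on $(0,\infty)$ to the continuous function $\|b(\tau)\|$.

We claim that $b_\varepsilon(t_\varepsilon)\to b(t)$ in $L^2$ for any slow times $t_\varepsilon\to t>0$. This is clear if $t\in\tau(\mathcal R)$ or $b(t)=0$.

Otherwise, apply (2.5) between the regular time $t-h$ and $t_\varepsilon$. We have $\|b_\varepsilon(t-h)\|_\infty\to R(t-h)$ and $\|b_\varepsilon(t_\varepsilon)\|_\infty\ge\|b_\varepsilon(t_\varepsilon)\|\to R(t)$. Letting $\varepsilon\to0$ and then $h\to0$, we find that $A_\varepsilon(t_\varepsilon)\to A(t^-)$ uniformly. So $b_\varepsilon(t_\varepsilon)$ converges weakly to $b(t)$. The norms converge too, which proves the claim.

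The claim implies that $b$ is continuous and that the convergence is locally uniform. It is uniform on $[\tau_0,\infty)$, because $\|b_\varepsilon(\tau)-m\|\le e^{-4\pi^2\tau}$. Lemma 3.1 gives $\operatorname{Area}(\Gamma(s),A_0)\le\sqrt s$. Thus $b$ is a global solution issued from $b_0$.

**STEP 2: Uniqueness up to Translations.** Let $b^1,b^2$ issue from $b_0$. Apply Proposition 3.2 with $\Lambda=\infty$, and let $\delta\to0$. It shows that $\operatorname{Area}(\Gamma^1(s),\Gamma^2(s))$ does not increase on intervals where each family is a flow or a constant curve. This function is continuous by Lemma 3.1, and it tends to zero at $s=0$. So it vanishes identically.

By Lemma 3.3(1) and continuity, the curves agree up to shifts. They have the same lengths, hence the same functions $\tau(s)$. This proves Theorem 1.2(1). Together with Step 1, it proves Theorem 1.3(1). Letting $\varepsilon'\to0$ in (4.3) proves Theorem 1.3(2).

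**STEP 3: Uniqueness in a Fixed Frame.** Suppose that two global solutions agree at $\tau_0$. By continuity, it suffices to show that they agree shortly afterwards. We may assume $b^1(\tau_0)\ne0$.

Let $G\subset\mathbb T$ be the group of periods of $b^1(\tau_0)$. The solutions of (1.2) with this datum are $G$-invariant. By Steps 1 and 2, $b^1(\tau)$ and $b^2(\tau)$ are $G$-invariant translates of one another for $\tau>\tau_0$.

For $\tau'>\tau_0$, write $b^2(\tau')=b^1(\tau',\cdot+g')$ with $|g'|$ minimal. As $\tau'\downarrow\tau_0$, every limit point of $g'$ lies in $G$. By minimality, $g'\to0$.

Solve $\dot g=U^1(\tau,g)$ with $g(\tau')=g'$ on the regular interval following $\tau_0$. Then $b^1(\tau,\cdot+g(\tau))$ solves (1.3), and by (F1) it equals $b^2$ for $\tau\ge\tau'$. Since $U^1(\tau,0)=0$, (2.4) shows that $R|g|$ does not increase. Letting $\tau'\downarrow\tau_0$ gives $b^1=b^2$ on this interval. This proves Theorem 1.2(2).

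If $b_0\in H^2$ vanishes nowhere, all subsequential limits agree on $(0,T^\star)$, by [6, Theorem 4.1]. They therefore agree at all times, which proves Theorem 1.3(4).

**STEP 4: The Rate.** Let $[s_1,s_2]\subset\mathcal R$, where the primitive curve underlying $\Gamma(s_1)$ has no tangency. By (F2), the interiors of such intervals cover $\mathcal R$.

On $[s_1,s_2]$, every limit point of $\Gamma_\varepsilon$ is a reparametrization of $\Gamma$. So, for small $\varepsilon$, the curve $\Gamma_\varepsilon$ is a reparametrization of $\Gamma+f\nu$, where $f\to0$ with all its $x$-derivatives. Theorem 1.3(2) and Lemma 3.3(2) give $\|f(s_1)\|_{L^1}\le C\sqrt\varepsilon$.

The normal velocity of $\Gamma_\varepsilon$ is $(p/E)\vec\kappa$, which equals $(1+O(\varepsilon))\vec\kappa$ by Lemma 2.2. Subtracting the equation of $\Gamma$, we obtain

$$f_s=\alpha_2f_{xx}+\alpha_1f_x+\alpha_0f+O(\varepsilon),\qquad\alpha_2\ge c>0.$$

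The coefficients are bounded, and the error is $O(\varepsilon)$, in every $C^k(\mathbb T)$. Parabolic smoothing gives $\|f(s)\|_{C^k}\le C\sqrt\varepsilon$ locally uniformly on $(s_1,s_2]$.

Choose $g$ such that $\Gamma_\varepsilon(s,\cdot+g)=(\Gamma+f\nu)\circ\phi$ with $\phi(0)=0$. The speed of $\Gamma_\varepsilon$ is constant up to $O(\varepsilon)$, and that of $\Gamma+f\nu$ up to $O(\sqrt\varepsilon)$. Hence $\phi=\mathrm{id}+O(\sqrt\varepsilon)$ in every $C^k$, and

$$\|b_\varepsilon(\tau_\varepsilon(s),\cdot+g)-b(\tau(s))\|_{C^k}\le C\sqrt\varepsilon.$$

By (4.4) and the bound on $\partial_\tau b_\varepsilon$, we may replace $\tau_\varepsilon(s)$ by $\tau(s)$. This proves Theorem 1.3(3). ∎

## 7. Optimality of the Rate and Finite Time Extinction

In this section $m=0$. We use the signed area $\mathcal H(X)=\frac12\int X\wedge X_x$, which is a multiple of the magnetic helicity. By (3.3), it is $1$-Lipschitz with respect to $\operatorname{Area}$.

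### 7.1. Proof of Theorem 1.3(5)

Let $N$ be a large integer. Let $A_0$ run $N$ times counterclockwise around a circle of radius $1/(2\pi N)$, and then out and back along a unit segment. Its length is $3$. Stopping to infinite order at the corners, we parametrize it smoothly with $|b_0|\le4$. We place the centre of the circle at the origin.

Retracting the segment sweeps no area. So, with $\lambda=8\pi^2N^2$, the global solution is

$$b=e^{-\lambda\tau/2}e^{2\pi iNx}.$$

Its geometric time satisfies $s'=1-\lambda s$. The curve $\Gamma(s)$ is an $N$-fold circle of radius $\rho$, with $(2\pi N\rho)^2=1-\lambda s$.

Let $s_\varepsilon(\tau)$ be the geometric time of $b_\varepsilon$, and let $E$ be its energy. Put $\alpha=4C_0\sqrt\varepsilon$. The field $\omega(z)=iz/\max(|z|,\rho)$ satisfies $|\omega|\le1$ and $|\operatorname{curl}\omega|\le2/\rho$. By (3.3) and Theorem 1.3(2), at time $s_\varepsilon$ we have $\sqrt E\ge2\pi N\rho-2\alpha/\rho$. Therefore

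$$E\ge1-\lambda s_\varepsilon-8\pi N\alpha.$$

This inequality is trivial if $s_\varepsilon\ge1/\lambda$.

At early times we can do better. Along fluid particles, $A$ moves with velocity $b_x$. By Lemma 2.1 with $a=16$, the displacement is at most $4\sqrt\varepsilon+32\tau/\sqrt\varepsilon$. Let $c_1=1/300$. For small $\varepsilon$ and $\tau\le c_1\sqrt\varepsilon$, the curve has diameter at least $\frac34$, so $E\ge\frac94$.

Thus $y=s_\varepsilon-s$ satisfies

$$y'+\lambda y\ge\mathbf 1_{[0,c_1\sqrt\varepsilon]}-8\pi N\alpha,\qquad y(0)=0.$$

At $\tau=1/\lambda$ this gives $y\ge c_1\sqrt\varepsilon/3-\alpha/(\pi N)$. At this time $s_\varepsilon<1/\lambda$ for small $\varepsilon$, by (4.4). Since $\mathcal H(\Gamma(s))$ decreases at rate $2\pi N$,

$$\mathcal H(A(\tau))-\mathcal H(A_\varepsilon(\tau))\ge2\pi Ny-\alpha\ge\Big(\frac{2\pi Nc_1}3-12C_0\Big)\sqrt\varepsilon.$$

The constant $C_0$ is absolute, so the right side exceeds $\sqrt\varepsilon$ if $N$ is large. Finally, $\mathcal H$ is a bounded, translation invariant quadratic form in $b\in L^2$. The lower bound follows. ∎

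### 7.2. Proof of Theorem 1.2(3)

For $-1\le\lambda\le\frac12$, consider the immersed curves

$$X_\lambda=\big(\cos v,\ (\cos^2v-\lambda)\sin v\big),\qquad v=2\pi x.$$

They have rotation index $1$ and signed area $\mathcal H_\lambda=\pi(\frac14-\lambda)$. Along the flow, the signed area equals $\mathcal H_\lambda-2\pi s$. Let $T_\lambda$ be the lifespan of the flow.

**STEP 1: Choice of the Datum.** Let $\mathcal U$ be the set of $\lambda$ for which the flow is embedded at some time. It is open and contains $[-1,0)$. An embedded curve shrinks to a point [9], so $T_\lambda=\mathcal H_\lambda/2\pi$ on $\mathcal U$. In particular $\mathcal U\subset[-1,\frac14)$.

Take $\lambda=\sup\mathcal U$, $b_0=\partial_xX_\lambda$ and $T=T_\lambda$. This flow is never embedded. By Step 2 of Section 6, it coincides with $\Gamma$ on $(0,T)$. Lower semicontinuity of the lifespan gives $T\le\mathcal H_\lambda/2\pi$.

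The flow is symmetric about both axes. By Sturm's theorem it keeps exactly two vertical tangents. So it consists of the graphs of $\pm f(s,z)$ over $|z|\le a(s)$, where $f$ is even and positive near $\pm a$. Moreover,

$$4\int_0^{a}f\,dz=\mathcal H_\lambda-2\pi s\ge2\pi(T-s).\tag{7.1}$$

By (F2), $f$ has at most two interior zeros. If $f(s,0)\ge0$, this forces $f(s,\cdot)\ge0$, and the strong maximum principle makes the curve embedded. Hence $f(s,0)<0$ for all $s<T$. The curve has a central lobe and two congruent outer lobes.

**STEP 2: The Length Tends to Zero.** Suppose that it does not. By the proof of Proposition 5.1, $\Gamma(T)$ is a nonzero current, and $\Gamma(s_j)$ has loops whose length tends to zero. Every loop contains an outer lobe, so $\int f_+\to0$ along $s_j$. By (7.1), $\int|f|\to0$. The current of $\Gamma(T)$ then vanishes, a contradiction. Thus $R\to0$ and $a\to0$.

**STEP 3: The Slow Time Is Finite.** Consider the arc $\{(z,f):0\le z\le a\}$. Both $z$ and the angle $\theta=\arctan f_z$ solve $w_s=w_{\sigma\sigma}$ along normal trajectories. At one end $\theta=z=0$, and at the other $\theta=-\pi/2$. The maximum principle therefore preserves the initial inequality $\theta\le Cz$.

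For $s$ near $T$ it follows that $f\le Cz^2$. By (7.1), $R\ge4a\ge c(T-s)^{1/3}$. Therefore

$$T^\star=\int_0^T\frac{ds}{R^2}\le C\int_0^T(T-s)^{-2/3}\,ds<\infty.\qquad∎$$

## 8. Further Discussion and Conclusion

The effective system (1.3), continued through its singularities by continuity in $L^2$, describes the model on the whole resistive time scale. For data with zeros, the initial condition cannot in general be imposed in $L^2$. In Section 7.1 the ideal dynamics conserves the length $3$ of the potential, while the limit starts with $R=1$. The excess is destroyed in a time that is $o(\varepsilon^{-1})$ but at least of order $\varepsilon^{-1/2}$, which is the Sweet–Parker scale [17].

Three finer questions remain open here. For data outside the class of [6], we do not know whether the translations in Theorem 1.3(1) can be removed. The datum of Theorem 1.3(5) has zeros, so we have not determined the best rate for a fixed nowhere vanishing datum. Finally, at singular times and after extinction we prove strong convergence, but we obtain a rate only in the area distance.
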